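# Optimal drift estimation for critical affine diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a two-scale limit theorem for non-degenerate critical affine diffusions on $\mathbb R_+^p\times\mathbb R^q$, with no restriction on the dimension or on the Jordan structure of the drift. From it we derive the limit distribution of the conditional least squares estimator and, under the strict Feller condition, of the maximum likelihood estimator. Under the same condition we find the optimal rate of estimation of every linear functional of the drift. It is governed by an explicit integer $g$: the rate is $T^{g/2}$ if $g>0$ and $\sqrt{\log T}$ if $g=0$, while no consistent estimator exists if $g<0$. Maximum likelihood attains these rates. For generic diffusion coefficients and in the absence of aliasing, so does an estimator based on observations at integer times.

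## 1 Introduction

Affine diffusions are the standard factor models for interest rates, stochastic volatility and default intensities. By Duffie et al. [12] (see also Filipović and Mayerhofer [14]), an affine diffusion $Z=(Y,X)$ with state space $\mathbb R_+^p\times\mathbb R^q$, $d:=p+q$, solves an equation

$$
dZ_t=(b+\beta Z_t)\,dt+\sigma_0\,dW^0_t+\sum_{i=1}^p\sqrt{Y^i_t}\,\sigma_i\,dW^i_t,\qquad t\ge0, \tag{1.1}
$$

where $W^0,\dots,W^p$ are independent $d$-dimensional standard Wiener processes. The diffusion matrix can be read off from the quadratic variation, so the statistical problem is to estimate the drift $\theta=(b,\beta)$. The process is *critical* if the largest real part of an eigenvalue of $\beta$ is zero.

For linear models with additive noise there is a general theory of the critical case, see Chan and Wei [11], Tsay and Tiao [24] and Basak and Lee [6]. For square root noise, the known results concern particular models. In dimension one, the rates $T$ and $\sqrt{\log T}$ appear in Wei and Winnicki [25], Overbeck [23] and Ben Alaya and Kebaier [8]. For recent work see Anne et al. [1] and Lu [21, 22].

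The multi-dimensional problem was raised by Barczy, Döring, Li and Pap [3], who considered

$$
dY_t=(b_1-\lambda_1Y_t)\,dt+\sqrt{Y_t}\,dw_t,\qquad dX_t=(b_2-\lambda_2X_t)\,dt+\sqrt{Y_t}\,dw'_t \tag{1.2}
$$

with independent Wiener processes $w,w'$. For $\lambda_1=\lambda_2=0$ they found the limit laws of the least squares estimators of $\lambda_2$ and $b_2$, and showed that the latter is inconsistent. The likelihood of the critical Heston model was analysed by Barczy and Pap [5] and Benke and Pap [9]. Least squares estimators were studied for irreducible branching processes with two types by Barczy et al. [4] and Körmendi and Pap [19]. Bolyog and Pap [10] treated them for $p=q=1$ and $\beta=0$, and Ben Alaya et al. [7] for a special critical case with $p=1$. The last two papers record as open the asymptotics of the integrals in the maximum likelihood estimator, in [10] already for critical models in dimension two.

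Here we treat all dimensions and all critical drift matrices. The factors $Y^i$ may feed each other in any pattern, and $\beta$ may have stable, zero and purely imaginary eigenvalues with arbitrary Jordan blocks. The main results are as follows.

* We find the limit law of the maximum likelihood estimator (MLE) in every model given by linear equations and inequalities on $\theta$, including boundary points (Theorem 3.3).
* We compute the best possible rate for every linear functional of $\theta$, show that the MLE attains it, and identify the functionals that cannot be estimated consistently (Theorem 3.5).
* For observations at integer times, we find the limit law of the conditional least squares estimator (CLSE) and decide when it is consistent (Theorem 3.8). For generic $\sigma_i$, a weighted version attains the rates that are optimal for continuous observation (Theorem 3.9).

One consequence depends only on the upper left $p\times p$ block $B$ of $\beta$. If $e^{tB}\to0$, then the CLSE is consistent. If $e^{tB}$ is bounded but does not tend to zero, then the CLSE is inconsistent and the MLE is consistent. If $e^{tB}$ is unbounded, then the drift cannot be estimated consistently by any method. Such an impossibility is known for supercritical processes [25, 23], but seems not to have been noticed for critical ones.

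Several ideas are borrowed. Separate norming of the spectral subspaces is due to Chan and Wei [11]. Growth levels and iterated integrals of squared Bessel processes appear for Galton–Watson processes in Foster and Ney [16] and Barczy and Bezdány [2]. Additional Wiener processes created by stable directions appear in [4, 19]. Maximization over a limiting constraint set follows Geyer [17], and the weights in Theorem 3.9 extend the time weights of Lu [21].

We do not treat jumps. The likelihood results and the lower bounds assume the strict Feller condition, and the optimal rates for discrete observations remain undetermined outside the setting of Theorem 3.9.

Section 2 constructs the norming matrices and proves the limit theorem. Section 3 contains the statistical results. Appendix A gives a lemma on polyhedra, and Appendix B shows that the limit law of the CLSE does not degenerate.

## 2 A two-scale limit theorem for affine diffusions

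We write $|\cdot|$ for the Euclidean norm of vectors and matrices, $\|\cdot\|_k$ for the $L^k$-norm, and $\{s\}:=s-\lfloor s\rfloor$. Constants $K$ may change from line to line and do not depend on time. We identify $\mathbb R^d$ with $\{0\}\times\mathbb R^d\subset\mathbb R^{1+d}$ and denote the standard basis of $\mathbb R^{1+d}$ by $e_0,\dots,e_d$. Put

$$
\widetilde Z:=(1,Z),\quad Y^0:=1,\quad \sigma(y):=[\sigma_0,\sqrt{y_1}\sigma_1,\dots,\sqrt{y_p}\sigma_p],\quad C(y):=\sigma(y)\sigma(y)^\top .
$$

The drift $\theta$ belongs to $\mathbb H:=\mathbb R^{d\times(1+d)}$, and (1.1) reads $dZ=\theta\widetilde Z\,dt+\sigma(Y)\,dW$. We take $W=(W^0,\dots,W^p)$ to be a two-sided Wiener process on its canonical space. Let $\mathcal F_t$ be generated by its increments before $t$, and let $\mathsf T$ be the unit time shift of the increments.

The parameters are assumed *admissible*. This means that, for $1\le j\le p$,

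* the $j$-th row of $\sigma_i$ vanishes for $i\ne j$;
* $b_j\ge0$, $\beta_{jk}\ge0$ for $j\ne k\le p$, and $\beta_{jk}=0$ for $k>p$.

The initial value $Z_0$ is deterministic. By the Yamada–Watanabe argument, (1.1) has a pathwise unique strong solution. With $b^Y:=(b_1,\dots,b_p)$,

$$
dY_t=(b^Y+BY_t)\,dt+dM_t,\qquad dM^j_t=\sqrt{Y^j_t}\,e_j^\top\sigma_j\,dW^j_t. \tag{2.1}
$$

Let $\gamma_j:=|e_j^\top\sigma_j|$. The first of the following conditions is assumed throughout, and the second only where stated.

**Condition (C).** All eigenvalues of $\beta$ have non-positive real part, $b_j>0$ for $j\le p$, and $\sum_{i=0}^p\sigma_i\sigma_i^\top$ is positive definite.

**Condition (F).** $2b_j>\gamma_j^2$ and $Y_0^j>0$ for $j\le p$.

Under (F), comparison with a Cox–Ingersoll–Ross process shows that no $Y^j$ hits zero.

### 2.1 Growth levels

The Perron–Frobenius theorem, applied to $B+a\,\mathrm{Id}$ for large $a$, shows that $B$ has no non-zero eigenvalue on the imaginary axis. So each entry of the non-negative matrix $e^{tB}$ is a polynomial plus an exponentially small term. The coordinates of $\mu(t):=\int_0^te^{uB}b^Y du$ are positive and increasing. Hence

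$$
\mu_i(t)\sim c_it^{\eta_i}\qquad\text{as }t\to\infty,
$$

with $c_i>0$ and $\eta_i\in\{0,1,2,\dots\}$. We call $\eta_i$ the *level* of $i$ and set $\eta_0:=0$.

**2.1 Lemma.** *Let $1\le i,j\le p$.*

*(i) The polynomial part of $(e^{tB})_{ij}$ has degree at most $\eta_i-(\eta_j\vee1)$, and is zero if this number is negative. If $\eta_j>\eta_i$, then $(e^{tB})_{ij}\equiv0$. Moreover, $\mathbb EY^i_t\sim c_it^{\eta_i}$.*

*(ii) For every $k\ge1$ there is $K$ with $\|Y^i_t\|_k\le K(1+t)^{\eta_i}$, $t\ge0$.*

*(iii) If $0<a<\nu:=\min_j2b_j/\gamma_j^2$, then $\sup_{t\ge1}\mathbb E(t^{\eta_i}/Y^i_t)^a<\infty$.*

*(iv) The equations (2.1) of level $0$ have a stationary adapted solution $\bar Y$ with $\bar Y_{s+1}=\bar Y_s\circ\mathsf T$, and $Y^i_s-\bar Y^i_s\to0$ in every $L^k$ if $\eta_i=0$.*

**Proof.** (i) We have $\mu'(v)=e^{vB}b^Y$ and $\mu(1+u+v)=\mu(v)+e^{vB}\mu(1+u)$. All terms are non-negative, so for $u,v\ge0$,

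$$
b_j(e^{vB})_{ij}\le\mu_i'(v),\qquad (e^{vB})_{ij}(1+u)^{\eta_j}\le K(1+u+v)^{\eta_i}. \tag{2.2}
$$

The first inequality, and the second with $u=v$, bound the degree. Letting $u\to\infty$ gives the second claim. The last follows from $\mathbb EY_t=\mu(t)+e^{tB}Y_0$.

(ii) The case $k=1$ follows from (i). Suppose the bound holds for $k$, and write

$$
Y_t=\mathbb EY_t+\int_0^te^{(t-u)B}\,dM_u. \tag{2.3}
$$

The Burkholder–Davis–Gundy (BDG) and Minkowski inequalities and (2.2) give

$$
\|Y^i_t-\mathbb EY^i_t\|_{2k}^2\le K\sum_j\int_0^t(e^{(t-u)B})_{ij}^2(1+u)^{\eta_j}du\le K(1+t)^{\eta_i}\mu_i(t).
$$

So the bound holds for $2k$.

(iii) For $\lambda\in\mathbb R_+^p$, the affine transform formula [12, Theorem 2.7] reads $\mathbb Ee^{-\lambda^\top Y_t}=e^{-v(t)^\top Y_0-\varphi(t)}$, where $v\ge0$ and

$$
v_j'=(B^\top v)_j-\tfrac12\gamma_j^2v_j^2,\quad v(0)=\lambda,\qquad \varphi'=v^\top b^Y,\quad\varphi(0)=0.
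$$

Since $\frac12\gamma_j^2v_j\le\varphi'/\nu$, the vector $w:=e^{\varphi/\nu}v$ satisfies $w'\ge B^\top w$ coordinatewise. Hence $w(t)\ge e^{tB^\top}\lambda$, and $\nu(e^{\varphi/\nu})'=w^\top b^Y\ge\lambda^\top\mu'$. Integrating gives

$$
\mathbb Ee^{-\lambda^\top Y_t}\le\big(1+\lambda^\top\mu(t)/\nu\big)^{-\nu}.
$$

Take $\lambda=xe_i/\mu_i(t)$ and integrate against $x^{a-1}dx$ over $(0,\infty)$.

(iv) By (i), the coordinates of level $0$ form an autonomous system, and the corresponding block of $e^{tB}$ decays exponentially. For two solutions $Y,Y'$ of this system, the Yamada–Watanabe estimate gives

$$
\mathbb E|Y^i_t-Y'^i_t|\le\sum_j(e^{(t-u)B})_{ij}\,\mathbb E|Y^j_u-Y'^j_u|,\qquad u\le t.
$$

Thus the solutions started from $Y_0$ at time $-n$ converge in $L^1$, exponentially fast, to a solution $\bar Y$. It commutes with time shifts, and $Y_s-\bar Y_s\to0$ in $L^1$. Part (ii) gives convergence in $L^k$. ∎

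By Fatou's lemma, $\bar Y^i_0$ has finite moments of all orders greater than $-\nu$. We put $\bar Y^i:=1$ if $i=0$ or $\eta_i\ge1$.

### 2.2 Norming matrices

Let $G_k$ be the span of the columns of all $\sigma_i$ with $\eta_i\ge k$, so that $\mathbb R^d=G_0\supset G_1\supset\cdots$. Let $\rho_k$ be the orthogonal projection onto $G_k\cap G_{k+1}^\perp$. The noise will be normed by

$$
Q_T:=\sum_{k\ge0}T^{k/2}\rho_k .
$$

Indeed, $T^{\eta_i/2}Q_T^{-1}\sigma_i\to\sigma_i^*:=\rho_{\eta_i}\sigma_i$, and the columns of the $\sigma_i^*$ span $\mathbb R^d$. Define $\sigma_*(y)$ and $C_*(y)$ like $\sigma(y)$ and $C(y)$, with $\sigma_i^*$ in place of $\sigma_i$.

Next we norm the state. Let $\widetilde\beta$ be the square matrix obtained by putting a zero row above $\theta$, so that $d\widetilde Z=\widetilde\beta\widetilde Z\,dt+\sigma(Y)\,dW$. Split $\mathbb R^{1+d}=E^{\rm s}\oplus E^{\rm c}$ according to the eigenvalues of $\widetilde\beta$ with negative and zero real part, with projections $P^{\rm s},P^{\rm c}$. Write $\widetilde\beta P^{\rm c}=J+N$, where $J$ is semisimple, $N$ is nilpotent and $JN=NJ$. For $r\ge0$, with $j,l$ ranging over the non-negative integers, let

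* $E^{\rm s}_{\ge r}$ be spanned by the columns of $\widetilde\beta^jP^{\rm s}\sigma_i$ with $\eta_i\ge r$;
* $E^{\rm c}_{\ge r}$ be spanned by the columns of $J^lN^jP^{\rm c}\sigma_i$ with $2j+\eta_i+1\ge r$, and by the vectors $J^lN^jP^{\rm c}e_0$ with $2j\ge r$.

These are the directions in which $\widetilde Z_T$ has size at least $T^{r/2}$. A stable direction has the size of the noise that reaches it. A central direction accumulates this noise and gains a factor $T^{1/2}$. Each application of $N$ gains a further factor $T$.

The matrices $P^{\rm s},J,N$ are polynomials in $\widetilde\beta$ without constant term, so they map into $\mathbb R^d$. Hence $E^{\rm s}_{\ge0}=E^{\rm s}$, $E^{\rm c}_{\ge0}=E^{\rm c}$ and $E^{\rm c}_{\ge1}=E^{\rm c}\cap\mathbb R^d$. Choose complements

$$
E^{\rm s}_{\ge r}=E^{\rm s}_r\oplus E^{\rm s}_{\ge r+1},\qquad E^{\rm c}_{\ge r}=E^{\rm c}_r\oplus E^{\rm c}_{\ge r+1},
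$$

with $E^{\rm c}_r$ invariant under $J$. This is possible because $J$ is semisimple. Note that $E_0^{\rm c}$ is a line, so $J$ vanishes on it. Let $\pi_r^{\rm s},\pi_r^{\rm c}$ be the projections of the resulting decomposition of $\mathbb R^{1+d}$, and put

$$
\pi_r:=\pi_r^{\rm s}+\pi_r^{\rm c},\qquad D_T:=\sum_{r\ge0}T^{r/2}\pi_r .
$$

Then $D_T$ commutes with $J$, and $e_0^\top D_T=e_0^\top$. Since $\widetilde\beta E^{\rm s}_{\ge r}\subset E^{\rm s}_{\ge r}$ and $NE^{\rm c}_{\ge r}\subset E^{\rm c}_{\ge r+2}$, as $T\to\infty$ we have

$$
\begin{aligned}
\beta_T:=D_T^{-1}\widetilde\beta P^{\rm s}D_T&\to\beta_*:=\sum_r\pi^{\rm s}_r\widetilde\beta\pi^{\rm s}_r, &
\sigma^{\rm s}_{i,T}:=T^{\eta_i/2}D_T^{-1}P^{\rm s}\sigma_i&\to\sigma_i^{\rm s}:=\pi^{\rm s}_{\eta_i}\sigma_i,\\
N_T:=TD_T^{-1}ND_T&\to N_*:=\sum_r\pi^{\rm c}_{r+2}N\pi^{\rm c}_r, &
\sigma^{\rm c}_{i,T}:=T^{(\eta_i+1)/2}D_T^{-1}P^{\rm c}\sigma_i&\to\sigma_i^{\rm c}:=\pi^{\rm c}_{\eta_i+1}\sigma_i,
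\end{aligned} \tag{2.4}
$$

and $D_T^{-1}P^{\rm c}\widetilde Z_0\to\xi_0:=\pi_0^{\rm c}e_0$. The $\beta_T$, $T\ge1$, are bounded and have a common spectrum. So on $E^{\rm s}$ we have $|e^{u\beta_T}|\le Ke^{-u/K}$, and the same holds for $\beta_*$.

For $x\in E^{\rm s}_{\ge r}$ we have $\pi_r^{\rm s}\widetilde\beta x=\beta_*\pi_r^{\rm s}x$, and for $x\in E^{\rm c}_{\ge r}$ we have $\pi^{\rm c}_{r+2}Nx=N_*\pi_r^{\rm c}x$. Projecting the generators therefore shows that

$$
\text{the columns of }\beta_*^j\sigma_i^{\rm s}\text{ span }E^{\rm s},\qquad\text{those of }N_*^jJ^l\sigma_i^{\rm c}\text{ and }N_*^j\xi_0\text{ span }E^{\rm c}. \tag{2.5}
$$

### 2.3 The limit theorem

**2.2 Definition.** *A real process is called fast if it is a finite complex linear combination of processes $e^{\mathrm i\omega s}\psi_s$, where $\omega\in\mathbb R$, $\psi$ is progressively measurable, $\psi_{s+1}=\psi_s\circ\mathsf T$, and $\sup_s\|\psi_s\|_{2+\varepsilon}<\infty$ for some $\varepsilon>0$.*

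Since $\mathsf T$ is mixing, it has no non-constant eigenfunctions. By the mean ergodic theorem, for fast $\phi,\phi'$ the average $T^{-1}\int_0^T\phi_s\phi_s'\,ds$ converges in $L^1$ to a constant, denoted by $\langle\phi\phi'\rangle$. By the martingale central limit theorem [13, Theorem 7.1.4], the processes

$$
W^T_t(\phi):=T^{-1/2}\int_0^{Tt}\phi_s\,dW_s
$$

converge jointly to Wiener processes $\mathcal W(\phi)$ with covariations $\langle\phi\phi'\rangle\,t\,\mathrm{Id}$. Only finitely many fast processes will occur. We collect the corresponding processes in vectors $\mathbf W^T$ and $\mathbf W$, and write $W^T:=W^T(1)$ and $\mathcal W:=\mathcal W(1)$.

Let $f(t,s)=\sum_lg_l(t)\phi^l_s$ be a finite sum, with $\phi^l$ fast and matrices $g_l$ adapted to $\mathbf W$. We put

$$
\int f\,d\mathbf W:=\sum_l\int g_l(t)\,d\mathcal W_t(\phi^l),\qquad\langle ff^\top\rangle(t):=\sum_{l,l'}\langle\phi^l\phi^{l'}\rangle\,g_l(t)g_{l'}(t)^\top .
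$$

Thus $\langle\cdot\rangle$ averages over the fast time $s$ while the $g_l(t)$ stay frozen. The bracket of the integral is $\int\langle ff^\top\rangle\,dt$.

The slow variables are

$$
Y^{T,i}_t:=T^{-\eta_i}Y^i_{Tt}\quad(\eta_i\ge1),\qquad\xi^T_t:=e^{-TtJ}D_T^{-1}P^{\rm c}\widetilde Z_{Tt}.
$$

For $\eta_i=0$ we put $Y^{T,i}:=\mathcal Y^i:=1$. For $\eta_i\ge1=\eta_j$, let $\kappa_{ij}:=\lim_{t\to\infty}t^{1-\eta_i}(e^{tB})_{ij}$. The limits of the slow variables will be given by

$$
\mathcal Y^i_t=c_it^{\eta_i}+\sum_{j:\,\eta_j=1}\kappa_{ij}\int_0^t(t-u)^{\eta_i-1}\sqrt{\mathcal Y^j_u}\,e_j^\top\sigma_j\,d\mathcal W^j_u\qquad(\eta_i\ge1), \tag{2.6}
$$

$$
\xi_t=\xi_0+\int_0^tN_*\xi_u\,du+\sum_{i=0}^p\int_0^t\sqrt{\mathcal Y^i_u}\,d\mathcal B^i_u. \tag{2.7}
$$

Here $\mathcal B^i:=\int e^{-sJ}\sigma_i^{\rm c}\sqrt{\bar Y^i_s}\,d\mathbf W^i$, where $\mathbf W^i$ is the part of $\mathbf W$ that comes from $W^i$. This is a Wiener process, and the range of its covariance matrix $\Sigma_i$ is spanned by the columns of $J^l\sigma_i^{\rm c}$, $l\ge0$. Finally, let

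$$
O^i_s:=\int_{-\infty}^se^{(s-u)\beta_*}\sigma_i^{\rm s}\sqrt{\bar Y^i_u}\,dW^i_u,\qquad y_i(t,s):=\mathcal Y^i_t\bar Y^i_s,\qquad\zeta(t,s):=e^{sJ}\xi_t+\sum_{i=0}^p\sqrt{\mathcal Y^i_t}\,O^i_s .
$$

**2.3 Definition.** *A family of $(\mathcal F_{Tt})_t$-progressive processes $F^T$ has the profile $f(t,s)=\sum_lg_l(t,\mathcal Y_t,\xi_t)\phi^l_s$ if the sum is finite, the $\phi^l$ are fast, the $g_l$ are continuous on $\mathcal O:=(0,\infty)^{1+p}\times E^{\rm c}$, and*

$$
F^T_t-\sum_lg_l(t,Y^T_t,\xi^T_t)\phi^l_{Tt}\to0\quad\text{in probability for each }t>0.
$$

Profiles can be added. They can be multiplied whenever the products of their fast factors are fast.

**2.4 Theorem.** *Assume (C), and let $0\le t_0<t_1<\infty$.*

*(i) Equation (2.6) has a pathwise unique non-negative strong solution, and $\mathbb P(\mathcal Y^i_t>0)=1$ for $t>0$. The finite-dimensional distributions of $(\mathbf W^T,Y^T,\xi^T)$ converge to those of $(\mathbf W,\mathcal Y,\xi)$.*

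*(ii) The families $T^{-\eta_i}Y^i_{Tt}$, $D_T^{-1}\widetilde Z_{Tt}$ and $D_T^{-1}\widetilde Z_{\lfloor Tt\rfloor}$ have the profiles $y_i(t,s)$, $\zeta(t,s)$ and $\zeta(t,\lfloor s\rfloor)$. They are bounded in every $L^k$, uniformly in $T\ge1$ and $t\le t_1$.*

*(iii) Let $F^T$ have the profile $f$ and be bounded in some $L^{2+\varepsilon}$, uniformly in large $T$ and $t\in[t_0,t_1]$. Then, jointly with the convergence in (i),*

$$
\Big(\int_{t_0}^{t_1}F^T\,dW^T,\ \int_{t_0}^{t_1}F^T(F^T)^\top dt\Big)\xrightarrow{\mathcal L}\Big(\int_{t_0}^{t_1}f\,d\mathbf W,\ \int_{t_0}^{t_1}\langle ff^\top\rangle\,dt\Big).
$$

*(iv) The matrix $\int_{t_0}^{t_1}\langle\zeta\zeta^\top\rangle\,dt$ is almost surely positive definite. The same holds with $\zeta(t,\lfloor s\rfloor)$ in place of $\zeta(t,s)$.*

**2.5 Remark.** For $c>0$, *rescaling by $c$* means replacing $\mathbf W$ by $(c^{-1/2}\mathbf W_{ct})_t$. By uniqueness in (2.6) and (2.7), and because $cD_c^{-1}N_*D_c=N_*$, rescaling turns $y_i(t,s)$ into $c^{-\eta_i}y_i(ct,s)$ and $\zeta(t,s)$ into $D_c^{-1}\zeta(ct,s)$. ∎

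**Proof of Theorem 2.4.** *Step 1: convergence of $Y^T$.* By Lemma 2.1(i), the level $1$ block of $e^{tB}$ is a semigroup. Its limit $\Pi=(\kappa_{ij})_{\eta_i=\eta_j=1}$ is therefore a non-negative idempotent matrix. The identity $\mu(2t)=\mu(t)+e^{tB}\mu(t)$ shows that $\Pi$ fixes $\mathbf c:=(c_i)_{\eta_i=1}$.

By Flor [15], a non-negative idempotent matrix has the form $\Pi=\sum_lv_lu_l^\top$, with non-negative vectors satisfying $u_l^\top v_{l'}=\delta_{ll'}$. The level $1$ part of any solution of (2.6) lies in the range of $\Pi$, so it equals $\sum_lv_lH^l$ with $H^l\ge0$. If $u_{lj}>0$, then $v_{l'j}=0$ for $l'\ne l$, and so $\mathcal Y^j=v_{lj}H^l$. Hence

$$
dH^l_t=u_l^\top\mathbf c\,dt+\sqrt{H^l_t}\sum_ju_{lj}\sqrt{v_{lj}}\,e_j^\top\sigma_j\,d\mathcal W^j_t,\qquad H^l_0=0.
$$

These squared Bessel equations have pathwise unique strong solutions. They determine the solution of (2.6) as a functional of $\mathcal W$.

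Let $\eta_i\ge1$ and $t\le t_1$, and consider the contribution of $M^j$ to $Y^{T,i}_t$ in (2.3). If $\eta_j\ne1$, then by Lemma 2.1 its variance is $O(T^{\eta_j+1-2(\eta_j\vee1)})=O(1/T)$. If $\eta_j=1$, replacing $(e^{uB})_{ij}$ by $\kappa_{ij}u^{\eta_i-1}$ causes an error of variance $O(1/T)$. Thus, with $M^{T,j}_t:=T^{-1}M^j_{Tt}$,

$$
\sup_{t\le t_1}\|Y^{T,i}_t-\Psi^i_t(M^T)\|_2\to0,\qquad\Psi^i_t(x):=c_it^{\eta_i}+\sum_{j:\,\eta_j=1}\kappa_{ij}\int_0^t(t-u)^{\eta_i-1}dx^j_u. \tag{2.8}
$$

After integration by parts, $\Psi$ is a continuous map of continuous paths. For $\eta_j=1$, BDG gives $\mathbb E|M^{T,j}_t-M^{T,j}_{t'}|^4\le K|t-t'|^2$ on $[0,t_1]$, so these processes are tight. By (2.8),

$$
M^{T,j}_t-\int_0^t\sqrt{\Psi^j_u(M^T)^+}\,e_j^\top\sigma_j\,dW^{T,j}_u\to0\quad\text{in }L^2 .
$$

Stochastic integrals with respect to Wiener processes converge in law together with their continuous adapted integrands and their integrators [20, Theorem 2.2]. So, for each limit point $(\mathcal M,\mathbf W)$ of $(M^T,\mathbf W^T)$, the process $\Psi(\mathcal M)\ge0$ solves (2.6). Here $\mathbf W$ is a Wiener process for the joint filtration, by uniform integrability. Uniqueness gives the convergence of $(\mathbf W^T,Y^T)$.

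Positivity of $\mathcal Y_t^i$ follows from Lemma 2.1(iii). By (2.8) and tightness, we also have $Y^T_{t_T}-Y^T_t\to0$ in probability whenever $t_T\to t$.

*Step 2: proof of (iii).* Write $\Xi^T_t:=(t,Y^T_t,\xi^T_t)$, $\Xi_t:=(t,\mathcal Y_t,\xi_t)$ and $\mathsf f(x,s):=\sum_lg_l(x)\phi^l_s$. The argument uses only the convergence of those coordinates of $\Xi^T$ on which $\mathsf f$ depends. So it applies now to profiles not involving $\xi$, and to all profiles after Step 3.

Let $\chi:\mathcal O\to[0,1]$ be continuous with compact support. Take a partition of $[t_0,t_1]$ with mesh $\delta$, and let $t_\delta$ be the last partition point before $t$. For the integrand $(\chi\mathsf f)(\Xi^T_{t_\delta},Tt)$, the assertion follows from finite-dimensional convergence and the definition of $\langle\cdot\rangle$. This integrand differs from $F^T_t$ by the sum of

$$
(1-\chi(\Xi^T_t))F^T_t,\qquad\chi(\Xi^T_t)\big(F^T_t-\mathsf f(\Xi^T_t,Tt)\big),\qquad(\chi\mathsf f)(\Xi^T_t,Tt)-(\chi\mathsf f)(\Xi^T_{t_\delta},Tt).
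$$

Consider the upper limits of their norms in $L^2(dt\otimes\mathbb P)$ as $T\to\infty$. The first tends to zero as $\chi\uparrow1$, by Hölder's inequality and $\mathbb P(\Xi_t\in\mathcal O)=1$. The second is zero by uniform integrability. The third tends to zero as $\delta\to0$, by Hölder's inequality and the continuity of $\Xi$.

These bounds and Fatou's lemma also give $\mathbb E\int\chi(\Xi_t)^2\langle|f|^2\rangle\,dt\le K$ for all $\chi$. Hence the approximations of the limit integrals converge as $\delta\to0$ and then $\chi\uparrow1$. The Itô isometry completes the proof of (iii).

*Step 3: convergence of $\xi^T$.* Variation of constants gives

$$
\xi^T_t=e^{tN_T}\Big(\xi^T_0+\sum_{i=0}^p\int_0^te^{-uN_T}e^{-TuJ}\sigma^{\rm c}_{i,T}\sqrt{T^{-\eta_i}Y^i_{Tu}}\,dW^{T,i}_u\Big).
$$

By Lemma 2.1(iv), $T^{-\eta_i}Y^i_{Tu}$ has the profile $y_i$. By (2.4), the $i$-th integrand has the profile $e^{-uN_*}e^{-sJ}\sigma_i^{\rm c}\sqrt{y_i(u,s)}$. Step 2 gives convergence to the solution of (2.7), which proves (i). The formula and BDG also show that $\xi^T$ is bounded in every $L^k$, and that $\mathbb E|\xi^T_t-\xi^T_{t'}|^2\le K|t-t'|$ on $[0,t_1]$.

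*Step 4: proof of (ii).* We have $D_T^{-1}\widetilde Z_s=e^{sJ}\xi^T_{s/T}+U^T_s$, where

$$
U^T_s=e^{s\beta_T}D_T^{-1}P^{\rm s}\widetilde Z_0+\sum_{i=0}^p\int_0^se^{(s-u)\beta_T}\sigma^{\rm s}_{i,T}\sqrt{T^{-\eta_i}Y^i_u}\,dW^i_u .
$$

The moment bounds follow from BDG and the exponential decay of the kernel.

Let $s=Tt$ or $s=\lfloor Tt\rfloor$ with $t>0$, and fix $L>0$. For $0\le v\le L$, Step 1 and Lemma 2.1 give

$$
T^{-\eta_i}Y^i_{s-v}-Y^{T,i}_{(s-L)/T}\bar Y^i_{s-v}\to0\quad\text{in }L^1.
$$

By the Itô isometry, the $L^2$-distance from $U^T_s$ to

$$
\sum_i\sqrt{Y^{T,i}_{(s-L)/T}}\int_{s-L}^se^{(s-u)\beta_*}\sigma_i^{\rm s}\sqrt{\bar Y^i_u}\,dW^i_u
$$

is at most $Ke^{-L/K}+o(1)$. The same bound holds in $L^1$ for the distance from this sum to $\sum_i\sqrt{Y^{T,i}_t}\,O^i_s$. Letting $L\to\infty$ proves (ii).

*Step 5: proof of (iv).* The $O^i$ are centered and mutually uncorrelated. So, for every vector $v$,

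$$
\langle(v^\top\zeta)^2\rangle(t)=\langle(v^\top e^{sJ}\xi_t)^2\rangle+\sum_i\mathcal Y^i_t\,\mathbb E\bar Y^i_0\int_0^\infty|v^\top e^{u\beta_*}\sigma_i^{\rm s}|^2du .
$$

The same holds with $\lfloor s\rfloor$ in place of $s$. Suppose that this expression vanishes for almost all $t\in[t_0,t_1]$, where $v$ may be random. By (2.5), $v\perp E^{\rm s}$. A trigonometric polynomial on $\mathbb R$ or $\mathbb Z$ with zero mean square vanishes identically. Hence $v$ belongs to

$$
V:=\{w:\ w^\top\xi_t=0\text{ for all }t\in[t_0,t_1]\}.
$$

Along a fixed sequence of partitions of $[t_0,t_1]$, the sums of $\Delta\xi\,\Delta\xi^\top$ converge almost surely to $\sum_i\Sigma_i\int_{t_0}^{t_1}\mathcal Y^i_t\,dt$. Thus, outside one null set, $w^\top\Sigma_i=0$ for all $w\in V$ and all $i$. The martingale part of (2.7) lies in the sum of the ranges of the $\Sigma_i$. Therefore $w^\top\xi_t$ has derivative $w^\top N_*\xi_t$, and $N_*^\top V\subset V$.

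It follows that $v^\top N_*^j\Sigma_i=0$ for all $i,j$, so $v^\top\xi_t=v^\top e^{tN_*}\xi_0$. This polynomial vanishes on an interval, so $v^\top N_*^j\xi_0=0$ for all $j$. By (2.5), $v\perp E^{\rm c}$, and hence $v=0$. ∎

## 3 Drift estimation for critical affine diffusions

### 3.1 Preparations and the degree of a perturbation

**3.1 Definition.** *For $h\in\mathbb H$ and $g\in\mathbb Z$, let*

$$
h^{(g)}:=\sum_{r-k+1=g}\rho_kh\pi_r,\qquad\mathbb H_g:=\{h:\ h=h^{(g)}\}.
$$

*The degree $\deg h$ is the largest $g$ with $h^{(g)}\ne0$, and $\deg0:=-\infty$.*

The degree does not depend on the choice of complements. Indeed, $\deg h\le g$ if and only if $h$ maps $E^{\rm s}_{\ge r}\oplus E^{\rm c}_{\ge r}$ into $G_{(r+1-g)\vee0}$ for all $r$. We have

$$
Q_t^{-1}hD_t=\sum_gt^{(g-1)/2}h^{(g)}. \tag{3.1}
$$

So a drift perturbation of degree $g$ has squared signal-to-noise ratio of order $t^{g-1}$ at time $t$. Integrating over time leads to the following rates, defined for $T\ge e$:

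$$
a_g(T):=\begin{cases}T^{g/2},&g>0,\\ \sqrt{\log T},&g=0,\\ 1,&g<0,\end{cases}\qquad R_Th:=\sum_ga_g(T)h^{(g)} .
$$

Let $\mathbb H_+:=\bigoplus_{g>0}\mathbb H_g$ and $\mathbb H_-:=\bigoplus_{g<0}\mathbb H_g$.

**3.2 Proposition.** *Let $F_t(h)$ be progressive row vectors, linear in $h\in\mathbb H$ and almost surely locally square integrable in $t$. Put*

$$
S_T(h):=\int_0^TF_t(h)\,dW_t,\qquad I_T(h):=\int_0^T|F_t(h)|^2dt .
$$

*Suppose that, for all $g$ and $h\in\mathbb H_g$,*

*(a) $\|F_t(h)\|_{2+\varepsilon}\le Kt^{(g-1)/2}$ for $t\ge1$, with some $\varepsilon>0$;*

*(b) $T^{(1-g)/2}F_{Tt}(h)$ has a profile $f_h$, linear in $h$, which rescaling by $c$ turns into $c^{(1-g)/2}f_h(ct,s)$.*

*Extend $f_h$ linearly to $\mathbb H$, and suppose that*

*(c) the form $h\mapsto\int_{t_0}^{t_1}\langle|f_h|^2\rangle\,dt$ is almost surely positive definite whenever $0<t_0<t_1$.*

*Then $(S_T\circ R_T^{-1},I_T\circ R_T^{-1})\xrightarrow{\mathcal L}(\mathcal S,\mathcal I)$, and $\mathcal I$ is almost surely positive definite. The limit is the direct sum of three independent parts:*

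* *on $\mathbb H_+$, $\mathcal S(h)=\int_0^1f_h\,d\mathbf W$ and $\mathcal I(h)=\int_0^1\langle|f_h|^2\rangle\,dt$;*
* *on $\mathbb H_0$, $\mathcal I(h)=\mathbb E\langle|f_h|^2\rangle(1)$, and $\mathcal S$ is a centered Gaussian linear form with variance $\mathcal I(h)$;*
* *on $\mathbb H_-$, $(\mathcal S,\mathcal I)$ has the law of the almost sure limit $(S_\infty,I_\infty)$.*

**Proof.** *Negative degrees.* By (a), $\mathbb E(I_\infty-I_1)<\infty$ on $\mathbb H_-$, so $S_T$ and $I_T$ converge there almost surely.

*Positive degrees.* Theorem 2.4(iii) gives the convergence of the contributions of $[\delta T,T]$, jointly with $\mathbf W^T$. For $h\in\mathbb H_g$ with $g>0$, we have $T^{-g}\mathbb E(I_{\delta T}-I_1)(h)\le K\delta^g$ by (a). By (b), $\mathbb E\langle|f_h|^2\rangle(t)$ is a constant times $t^{g-1}$. So we may let $\delta\to0$.

*Degree zero.* Let $\iota(t)$ be the form $\langle|f_h|^2\rangle(t)$ on $\mathbb H_0$. Brownian scaling is ergodic, so by (b) the process $u\mapsto e^u\iota(e^u)$ is stationary and ergodic. Hence

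$$
\epsilon_L:=\mathbb E\Big|L^{-1}\int_1^{e^L}\iota(t)\,dt-\mathbb E\iota(1)\Big|\to0\qquad\text{as }L\to\infty .
$$

For fixed $L$, Theorem 2.4(iii) shows that $I_{Te^L}-I_T$ converges in law on $\mathbb H_0$ to $\int_1^{e^L}\iota\,dt$. By (a), it is uniformly integrable. Summing over the blocks $[e^{jL},e^{(j+1)L}]$ gives

$$
\limsup_{T\to\infty}\mathbb E\big|(I_T-I_1)/\log T-\mathbb E\iota(1)\big|\le\epsilon_L .
$$

Therefore $I_T/\log T\to\mathbb E\iota(1)$ in probability on $\mathbb H_0$.

*Cross terms.* By (a), the normed brackets for $\mathbb H_-$, $\mathbb H_0$ and $\mathbb H_+$ are carried, up to $o_{\mathbb P}(1)$, by the time intervals

$$
[0,\log T],\qquad[\log T,\,T/\log T],\qquad[T/\log T,\,T],
$$

respectively. The bracket of $\mathbf W^T$ accumulated before the original time $T/\log T$ is also $o_{\mathbb P}(1)$. By the Cauchy–Schwarz inequality, the cross brackets between the three groups tend to zero. So do those between $\mathbf W^T$ and the scores of degree zero.

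*Independence.* We use the following form of the martingale central limit theorem. Let $\Lambda^T$ be continuous local $(\mathcal F_t)$-martingales starting at $0$. Suppose that, in probability, $[\Lambda^T]_t\to0$ for each $t$ and $[\Lambda^T]_\infty\to v$, a constant. Then $\Lambda^T_\infty$ is asymptotically $\mathcal N(0,v)$ and asymptotically independent of any fixed random variable. To see this, stop when the bracket reaches $v+1$, and test the bounded martingale $\exp(\mathrm iz\Lambda^T+z^2[\Lambda^T]/2)$ against events in $\mathcal F_t$.

Apply this to linear combinations of values of $\mathbf W^T$ and of $S_T(h)/\sqrt{\log T}$, $h\in\mathbb H_0$. It gives the Gaussian limit on $\mathbb H_0$, and shows that this limit, $\mathbf W$ and $(S_\infty,I_\infty)$ are independent. The limit on $\mathbb H_+$ is a function of $\mathbf W$, so the joint limit is identified.

*Definiteness.* On $\mathbb H_+$ and $\mathbb H_0$ it follows from (c). By (c) and Theorem 2.4(iii), $I_{2T}-I_T$ is positive definite with probability tending to one. Hence $I_\infty$ is almost surely positive definite on $\mathbb H_-$. ∎

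### 3.2 Maximum likelihood estimator

Assume (F), and let $(Z_t)_{t\le T}$ be observed. The log-likelihood is

$$
L_T(\vartheta):=\int_0^T(\vartheta\widetilde Z_t)^\top C(Y_t)^{-1}dZ_t-\frac12\int_0^T(\vartheta\widetilde Z_t)^\top C(Y_t)^{-1}\vartheta\widetilde Z_t\,dt,\qquad\vartheta\in\mathbb H .
$$

In the notation of Proposition 3.2,

$$
L_T(\theta+h)-L_T(\theta)=S_T(h)-\tfrac12I_T(h),\qquad F_t(h):=(h\widetilde Z_t)^\top C(Y_t)^{-1}\sigma(Y_t). \tag{3.2}
$$

The form $I_T$ is almost surely positive definite, because a path with positive definite quadratic variation does not lie in a hyperplane.

A *model* is a closed convex polyhedron $\Theta\subset\mathbb H$ containing $\theta$. Examples are the set of all admissible drifts, its linear span, and submodels such as (1.2). The MLE $\widehat\theta_T$ is the unique maximizer of $L_T$ on $\Theta$. Let $\mathcal K$ be the cone generated by $\Theta-\theta$, and put

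$$
\mathcal K_g:=\{h\in\mathcal K:\ \deg h\le g\},\qquad\Theta_*:=\big((\Theta-\theta)\cap\mathbb H_-\big)\oplus\bigoplus_{g\ge0}\{h^{(g)}:\ h\in\mathcal K_g\}.
$$

**3.3 Theorem.** *Assume (C) and (F). Then Proposition 3.2 applies to (3.2), with*

$$
f_h(t,s)=(h\zeta(t,s))^\top C_*(y(t,s))^{-1}\sigma_*(y(t,s)).
$$

*For every model $\Theta$,*

$$
R_T(\widehat\theta_T-\theta)\xrightarrow{\mathcal L}\operatorname*{arg\,max}_{h\in\Theta_*}\Big(\mathcal S(h)-\frac12\mathcal I(h)\Big)\qquad\text{as }T\to\infty .
$$

**3.4 Remark.** The components of the limit in $\mathbb H_+$, $\mathbb H_0$ and $\mathbb H_-$ are independent. If $\Theta$ is an affine subspace, then $\Theta_*$ is a linear space. The limit is then $\mathcal I^{-1}\mathcal S$, with both forms restricted to $\Theta_*$, and its component in $\mathbb H_0$ is normal. ∎

**Proof of Theorem 3.3.** Define $\sigma_{(T)}(y)$ and $C_{(T)}(y)$ like $\sigma(y)$ and $C(y)$, with $T^{\eta_i/2}Q_T^{-1}\sigma_i$ in place of $\sigma_i$. They converge to $\sigma_*$ and $C_*$ locally uniformly. The matrices $C_{(T)}(1,\dots,1)$, $T\ge1$, and their limit are positive definite. Hence, with $y_0:=1$,

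$$
|C_{(T)}(y)^{-1}|\le K\max_{0\le i\le p}y_i^{-1}. \tag{3.3}
$$

Let $h\in\mathbb H_g$ and $y^T:=(T^{-\eta_i}Y^i_{Tt})_i$. By (3.1),

$$
T^{(1-g)/2}F_{Tt}(h)=(hD_T^{-1}\widetilde Z_{Tt})^\top C_{(T)}(y^T)^{-1}\sigma_{(T)}(y^T). \tag{3.4}
$$

Under (F) we have $\nu>1$. Take $t=1$ in (3.4). Then (3.3), Lemma 2.1(iii), Theorem 2.4(ii) and Hölder's inequality give (a).

For (b), note that $y^T$ is tight in $(0,\infty)^p$ by Lemma 2.1. So in (3.4) we may replace $C_{(T)}^{-1}\sigma_{(T)}$ by $C_*^{-1}\sigma_*$ and $y^T_i$ by $Y^{T,i}_t\bar Y^i_{Tt}$.

The matrix $C_*(y)$ is block diagonal with respect to the $\rho_k$. Therefore $\rho_kC_*(y)^{-1}\sigma_*(y)$ depends only on the $y_i$ of level $k$. For $k\ge1$ it is a continuous function of the slow variables. For $k=0$ it is a function of $\bar Y_s$, and it is fast by (3.3) and $\nu>1$. The fast factors of $\zeta$ have all moments, so (3.4) has the profile $f_h$. The scaling rule follows from Remark 2.5, (3.1) and the identity $\sigma_*((c^{-\eta_i}y_i)_i)=Q_c^{-1}\sigma_*(y)$.

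For (c), we use $|h\zeta|^2=f_h\,\sigma_*(y)^\top h\zeta$. By the Cauchy–Schwarz inequality, $\langle|f_h|^2\rangle(t)=0$ implies $\langle|h\zeta|^2\rangle(t)=0$. If this holds for almost all $t\in[t_0,t_1]$, then $h=0$ by Theorem 2.4(iv).

It remains to pass to the maximizers. The vector $h_T:=R_T(\widehat\theta_T-\theta)$ maximizes $(S_T-\frac12I_T)\circ R_T^{-1}$ over $R_T(\Theta-\theta)$. By Skorokhod's representation, we may assume that these quadratic functions converge almost surely. The limit is strictly concave and the maximum is at least the value $0$ at the origin, so $h_T$ is bounded. By Lemma A.1(ii), each limit point of $h_T$ lies in $\Theta_*$ and maximizes $\mathcal S-\frac12\mathcal I$ there. This maximizer is unique. ∎

### 3.3 Optimal rates and consistent estimability

Let $\Theta$ be a model consisting of admissible drifts, and let $\mathbb P_\vartheta$ be the law of $Z$ under the drift $\vartheta$. For a linear functional $\ell$ that is not constant on $\Theta$, put

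$$
g(\ell):=\min\{\deg(\vartheta-\theta):\ \vartheta\in\Theta,\ \ell(\vartheta)\ne\ell(\theta)\}.
$$

Let $\Theta_T(\varepsilon):=\{\vartheta\in\Theta:\ |R_T(\vartheta-\theta)|\le\varepsilon\}$.

**3.5 Theorem.** *Assume (C) and (F), and let $g=g(\ell)$.*

*(i) Let $\widetilde\theta_T$ be the MLE, or any $\Theta$-valued estimator for which $R_T(\widetilde\theta_T-\theta)$ is tight under $\mathbb P_\theta$. For every $\delta>0$ there are $\varepsilon,H>0$ such that*

$$
\limsup_{T\to\infty}\sup_{\vartheta\in\Theta_T(\varepsilon)}\mathbb P_\vartheta\big(a_g(T)\,|\ell(\widetilde\theta_T)-\ell(\vartheta)|>H\big)\le\delta .
$$

*(ii) For every $\varepsilon>0$ there is $c>0$ such that, for all estimators $\widetilde\ell_T$ based on $(Z_t)_{t\le T}$,*

$$
\liminf_{T\to\infty}\sup_{\vartheta\in\Theta_T(\varepsilon)}\mathbb P_\vartheta\big(a_g(T)\,|\widetilde\ell_T-\ell(\vartheta)|\ge c\big)\ge\frac13 .
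$$

*If $g<0$, there is a fixed $\vartheta\in\Theta$ such that no estimator of $\ell$ is consistent under both $\theta$ and $\vartheta$.*

**Proof.** Let $\mathcal A$ be an event determined by $(Z_t)_{t\le T}$. Apply Girsanov's theorem up to the exit time of $Z$ from a compact subset of the interior of the state space, where the coefficients are Lipschitz. Under $\mathbb P_\theta$ the boundary is never reached. So, enlarging the compact set, we obtain

$$
\mathbb P_\vartheta(\mathcal A)\ge\mathbb E_\theta\big(\mathbf 1_{\mathcal A}\,e^{L_T(\vartheta)-L_T(\theta)}\big),\qquad\vartheta\in\Theta .
$$

Thus $d_T(\vartheta):=\sup_{\mathcal A}|\mathbb P_\vartheta(\mathcal A)-\mathbb P_\theta(\mathcal A)|$ is at most $\mathbb E_\theta(1-e^{L_T(\vartheta)-L_T(\theta)})^+$. By (3.2) and the tightness of $S_T\circ R_T^{-1}$ and $I_T\circ R_T^{-1}$,

$$
\lim_{\varepsilon\downarrow0}\ \limsup_{T\to\infty}\sup_{\vartheta\in\Theta_T(\varepsilon)}d_T(\vartheta)=0. \tag{3.5}
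$$

(i) The functional $\ell$ vanishes on $\mathcal K_{g-1}$. By Lemma A.1(i), $a_g(T)|\ell(h)|\le K|R_Th|$ for $h\in\mathcal K$. For $\vartheta\in\Theta_T(\varepsilon)$ this gives

$$
a_g(T)|\ell(\widetilde\theta_T)-\ell(\vartheta)|\le K\big(|R_T(\widetilde\theta_T-\theta)|+\varepsilon\big).
$$

Tightness and (3.5) prove the claim.

(ii) Choose $h\in\Theta-\theta$ with $\deg h=g$ and $\ell(h)\ne0$. For $0<\lambda\le1$, let $\vartheta_T:=\theta+\lambda h/a_g(T)$. Then $\vartheta_T\in\Theta$ and $|R_T(\vartheta_T-\theta)|\le K\lambda$. For small $\lambda$ and all large $T$, we have $\vartheta_T\in\Theta_T(\varepsilon)$ and $d_T(\vartheta_T)\le1/3$.

With $c:=\lambda|\ell(h)|/2$, the events $\{a_g(T)|\widetilde\ell_T-\ell(\vartheta)|<c\}$ for $\vartheta=\theta$ and $\vartheta=\vartheta_T$ are disjoint. So the two error probabilities sum to at least $2/3$. If $g<0$, then $\vartheta_T$ does not depend on $T$, which gives the last assertion. ∎

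**3.6 Corollary.** *Assume (C) and (F). If $\sup_{t\ge0}|e^{tB}|<\infty$, then the MLE is consistent in every model. Otherwise there is an admissible $\vartheta\ne\theta$, satisfying (C) and (F) and having the same $\beta$, such that no estimator of the drift is consistent under both $\theta$ and $\vartheta$.*

**Proof.** Since $\mu'(t)=e^{tB}b^Y$ and $b^Y$ has positive entries, $e^{tB}$ is bounded if and only if all $\eta_i\le1$. In that case $\mathbb H_-=\{0\}$, so $R_T^{-1}\to0$, and Theorem 3.3 gives consistency.

If $\eta_i\ge2$, let $h:=\sigma_i\sigma_i^\top e_ie_0^\top$. This perturbation changes only $b$, and among $b_1,\dots,b_p$ it only increases $b_i$. Its range lies in $G_2$ and $hD_t=h$, so $h\in\mathbb H_-$. By (3.5), $d_T(\theta+\lambda h)\le1/3$ for small $\lambda>0$ and all large $T$. This excludes consistency under both drifts. ∎

**3.7 Remark.** (i) Consider the four-parameter model (1.2) with $b_1>1/2$ and $Y_0>0$. In the first two cases below, $G_1=\mathbb R^2$ and $e_1$ has index $r=2$, while $e_2$ has index $2$ and $1$, respectively. In the third, $G_1=\{0\}$ and $e_1$ has index $0$, while $e_2$ has index $2$ if $b_2\ne0$ and index $1$ if $b_2=0$. Theorem 3.5 gives the following optimal rates.

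| | $b_1$ | $\lambda_1$ | $b_2$ | $\lambda_2$ |
|---|---|---|---|---|
| $\lambda_1=\lambda_2=0$ | $\sqrt{\log T}$ | $T$ | $\sqrt{\log T}$ | $T$ |
| $\lambda_1=0<\lambda_2$ | $\sqrt{\log T}$ | $T$ | $\sqrt{\log T}$ | $\sqrt T$ |
| $\lambda_2=0<\lambda_1$ | $\sqrt T$ | $\sqrt T$ | $\sqrt T$ | $T^{3/2}$, or $T$ if $b_2=0$ |

(ii) Let $q=0$, and let $Y$ be a chain of critical factors: $\beta_{i,i-1}=1$ for $2\le i\le p$, and all other entries of $\beta$ are zero. Then $\eta_i=i$, $G_k=\operatorname{span}\{e_i:i\ge k\}$ and $E^{\rm c}_{\ge r}=\operatorname{span}\{e_j:2j\ge r\}$. In the model of all admissible drifts,

$$
g(b_i)=1-i,\qquad g(\beta_{ij})=2j-i+1 .
$$

So, under (F), the optimal rates for $\beta_{11}$, $\beta_{21}$ and $\beta_{31}$ are $T$, $\sqrt T$ and $\sqrt{\log T}$. Neither $\beta_{41}$ nor $b_2$ can be estimated consistently. ∎

### 3.4 Conditional least squares estimator

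Now only $Z_0,Z_1,\dots,Z_n$ are observed, and (F) is not assumed. Let $A\in\mathbb H$ consist of the last $d$ rows of $e^{\widetilde\beta}$. Then

$$
Z_j=A\widetilde Z_{j-1}+\epsilon_j,\qquad\epsilon_j:=\int_{j-1}^je^{(j-s)\beta}\sigma(Y_s)\,dW_s .
$$

The CLSE of $A$ is

$$
\widehat A_n:=\Big(\sum_{j=1}^nZ_j\widetilde Z_{j-1}^\top\Big)\Big(\sum_{j=1}^n\widetilde Z_{j-1}\widetilde Z_{j-1}^\top\Big)^{-1}.
$$

Between observations, the drift spreads the noise to further directions. We therefore let $G'_k$ be the smallest $\beta$-invariant subspace containing $G_k$. Define $\rho'_k$, $Q'_T$, $\sigma_i'$ and $\sigma'(y)$ from these spaces in the way that $\rho_k$, $Q_T$, $\sigma_i^*$ and $\sigma_*(y)$ were defined from the $G_k$. As in Section 2.2, $Q_T'^{-1}\beta Q'_T\to\beta':=\sum_k\rho'_k\beta\rho'_k$, and the columns of $\beta'^j\sigma_i'$ span $\mathbb R^d$. Put

$$
\zeta'(t,s):=\zeta(t,\lfloor s\rfloor),\qquad\psi(t,s):=e^{(1-\{s\})\beta'}\sigma'(y(t,s)),\qquad\Gamma_t:=\int_0^t\langle\zeta'\zeta'^\top\rangle\,du .
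$$

Let $\mathcal V_t$ be the matrix whose $l$-th column is $\int_0^t\zeta'_l\,\psi\,d\mathbf W$, $l=0,\dots,d$.

**3.8 Theorem.** *Assume (C). Then $\widehat A_n$ exists with probability tending to one, and*

$$
\sqrt n\,Q_n'^{-1}(\widehat A_n-A)D_n\xrightarrow{\mathcal L}\mathcal V_1\Gamma_1^{-1}\qquad\text{as }n\to\infty .
$$

*For non-zero vectors $x=\rho'_kx$ and $v=\pi_rv$, the limit law of $n^{(r-k+1)/2}x^\top(\widehat A_n-A)v$ is not concentrated at $0$. In particular, $\widehat A_n$ is consistent if and only if $e^{tB}\to0$.*

**Proof.** With $z_j:=D_n^{-1}\widetilde Z_{j-1}$, the normed error equals

$$
\Big(n^{-1/2}\sum_{j=1}^nQ_n'^{-1}\epsilon_jz_j^\top\Big)\Big(n^{-1}\sum_{j=1}^nz_jz_j^\top\Big)^{-1}.
$$

By Theorem 2.4(ii), $D_n^{-1}\widetilde Z_{\lfloor nt\rfloor}$ and $Q_n'^{-1}e^{(1-\{nt\})\beta}\sigma(Y_{nt})$ have the profiles $\zeta'$ and $\psi$, and they are bounded in every $L^k$. By part (iii), the two bracketed matrices converge jointly to $\mathcal V_1$ and $\Gamma_1$. By part (iv), $\Gamma_1$ is invertible. This proves the convergence. The second assertion is proved in Appendix B.

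If $e^{tB}\to0$, then all levels are zero, so only $k=0$ occurs and all the exponents are positive. Otherwise take $k=\max_i\eta_i\ge1$ and $r=0$. The exponent is then non-positive, and $\widehat A_n$ is inconsistent. ∎

### 3.5 Rate-optimal estimation from discrete observations

Let $\widehat\eta_i$ be the integer nearest to $\log Y^i_n/\log n$, and put $C_j:=C(j^{\widehat\eta_1},\dots,j^{\widehat\eta_p})$. Given a model $\Theta$, define an estimator in three steps.

1. Let $\check A_n$ minimize $\sum_{j\le n}|C_j^{-1/2}(Z_j-h\widetilde Z_{j-1})|^2$ over $h\in\mathbb H$.
2. Put the row $e_0^\top$ above $\check A_n$ and take the principal matrix logarithm. Let $\theta_n^\circ$ consist of its last $d$ rows.
3. Let $\check\theta_n$ be the point of $\Theta$ nearest to $\theta_n^\circ$ for the quadratic form $\check I_n(h):=\sum_{j\le n}|C_j^{-1/2}h\widetilde Z_{j-1}|^2$.

**3.9 Theorem.** *Assume (C). Suppose that $\beta G_k\subset G_k$ for all $k$, and that the imaginary parts of the eigenvalues of $\beta$ lie in $(-\pi,\pi)$. Then $\check\theta_n$ is well defined with probability tending to one, and $R_n(\check\theta_n-\theta)$ is tight. Consequently, in the setting of Theorem 3.5, $\check\theta_n$ attains the optimal rate for every linear functional.*

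**3.10 Remark.** The condition on the eigenvalues excludes aliasing. The invariance condition holds for every drift satisfying (C) if each of $\sigma_1,\dots,\sigma_p$ has its largest admissible rank, $q+1$. Indeed, each non-zero $G_k$ then equals $\operatorname{span}\{e_i:1\le i\le p,\ \eta_i\ge k\}\oplus\mathbb R^q$, which is invariant by Lemma 2.1(i). This covers (1.2), all models with $q=0$, and generic diffusion coefficients in any dimension. ∎

**Proof of Theorem 3.9.** By Lemma 2.1(ii) and (iii), $\mathbb P(\widehat\eta=\eta)\to1$, so we may replace $\widehat\eta$ by $\eta$. Let $w_t:=((\lfloor t\rfloor+1)^{\eta_i})_i$, and apply Proposition 3.2 to

$$
F_t(h):=(h\widetilde Z_{\lfloor t\rfloor})^\top C(w_t)^{-1}\sigma(w_t),
$$

for which $I_n=\check I_n$. Conditions (a)–(c) are checked as in the proof of Theorem 3.3, with $\zeta'$ in place of $\zeta$ and $(t^{\eta_i})_i$ in place of $y(t,s)$. No negative moments are needed now. Thus $\check I_n\circ R_n^{-1}$ converges in law to a positive definite form.

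The error $\Delta:=\check A_n-A$ maximizes $\check S_n-\frac12\check I_n$, where, for $h\in\mathbb H_g$,

$$
\check S_n(h):=\sum_{j\le n}(h\widetilde Z_{j-1})^\top C_j^{-1}\epsilon_j=\sum_{j\le n}j^{(g-1)/2}(hD_j^{-1}\widetilde Z_{j-1})^\top(Q_jC_j^{-1}Q_j)\,Q_j^{-1}\epsilon_j .
$$

By invariance, $Q_t^{-1}\beta Q_t$ is bounded for $t\ge1$, so $Q_j^{-1}\epsilon_j$ is bounded in $L^4$. The summands are martingale differences. Hence (3.3) and Theorem 2.4(ii) give $\mathbb E\check S_n(h)^2\le K\sum_{j\le n}j^{g-1}\le Ka_g(n)^2$. It follows that $R_n\Delta$ is tight.

We now pass to the logarithm. This needs care, because $\Delta$ need not tend to zero. By (3.1), for $h\in\mathbb H$, $n\ge3$ and $1\le t\le n$,

$$
|Q_t^{-1}hD_t|\le Kt^{-1/2}|R_nh|,\qquad K^{-1}|R_nh|^2\le\int_1^n|Q_u^{-1}hD_u|^2du\le K|R_nh|^2. \tag{3.6}
$$

Let $\Phi_n$ consist of the last $d$ columns of $\check A_n$. Since $G_k\subset E^{\rm s}_{\ge k}\oplus E^{\rm c}_{\ge k+1}$, the maps $D_t^{-1}Q_t:\mathbb R^d\to\mathbb R^{1+d}$ are bounded for $t\ge1$. Therefore

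$$
|Q_t^{-1}(\Phi_n-e^\beta)Q_t|\le Kt^{-1/2}|R_n\Delta|,\qquad1\le t\le n .
$$

So $\sup_{1\le t\le n}|Q_t^{-1}\Phi_nQ_t|$ is tight. Taking $t=n$ shows that the eigenvalues of $\Phi_n$ converge in probability to those of $e^\beta$.

Fix a contour in $\mathbb C\setminus(-\infty,0]$ around the spectrum of $e^{\widetilde\beta}$. With probability tending to one, $\theta_n^\circ$ exists and the resolvent identity gives

$$
\theta_n^\circ-\theta=\frac1{2\pi\mathrm i}\oint(\log z)\,(z-\Phi_n)^{-1}\Delta\,(z-e^{\widetilde\beta})^{-1}dz .
$$

By (2.4), $D_t^{-1}e^{\widetilde\beta}D_t$ is bounded. By Cramer's rule, $Q_t^{-1}(z-\Phi_n)^{-1}Q_t$ and $D_t^{-1}(z-e^{\widetilde\beta})^{-1}D_t$ are bounded in probability, uniformly in $t\in[1,n]$ and in $z$ on the contour. Hence

$$
|Q_t^{-1}(\theta_n^\circ-\theta)D_t|\le O_{\mathbb P}(1)\,|Q_t^{-1}\Delta D_t|\qquad\text{uniformly in }t\in[1,n].
$$

By (3.6), $R_n(\theta_n^\circ-\theta)$ is tight. Projection onto a convex set is a contraction, so $\check I_n(\check\theta_n-\theta)\le\check I_n(\theta_n^\circ-\theta)$. This gives the tightness of $R_n(\check\theta_n-\theta)$, and Theorem 3.5(i) gives the last assertion. ∎

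## Appendix

### A Rescaled polyhedra

**A.1 Lemma.** *Let $\Theta$ be a model.*

*(i) For every $g$, all $h\in\mathcal K$ and all $T\ge e$, we have $\operatorname{dist}(h,\mathcal K_g)\le K|R_Th|/a_{g+1}(T)$.*

*(ii) Every limit of points of $R_{T_n}(\Theta-\theta)$, with $T_n\to\infty$, lies in $\Theta_*$. Every point of $\Theta_*$ is a limit of points of $R_T(\Theta-\theta)$ as $T\to\infty$.*

**Proof.** (i) Hoffman's bound [18] states that, for a polyhedral cone $\mathcal K$ and a linear map $\Lambda$, there is $K$ such that $\operatorname{dist}(h,\mathcal K\cap\ker\Lambda)\le K|\Lambda h|$ for $h\in\mathcal K$. Take $\Lambda h:=\sum_{g'>g}h^{(g')}$, and note that $a_g(T)$ is non-decreasing in $g$.

(ii) Let $h_T\in\Theta-\theta$ and $R_Th_T\to u$ along a sequence. Then $h_T$ converges to the component $u_-$ of $u$ in $\mathbb H_-$, so $u_-\in\Theta-\theta$. For $g\ge0$, part (i) gives $k_T\in\mathcal K_g$ with $a_g(T)|h_T-k_T|\to0$. Hence $u^{(g)}=\lim(a_g(T)k_T)^{(g)}$. A linear image of a polyhedral cone is closed, so $u\in\Theta_*$.

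Conversely, every $u\in\Theta_*$ is a finite sum $u_-+\sum_{g\ge0}\lambda_gk_g^{(g)}$ with $\lambda_g\ge0$, $k_g\in\Theta-\theta$ and $\deg k_g\le g$. For large $T$, the convex combination

$$
h_T:=\Big(1-\sum_{g\ge0}\frac{\lambda_g}{a_g(T)}\Big)u_-+\sum_{g\ge0}\frac{\lambda_g}{a_g(T)}\,k_g
$$

lies in $\Theta-\theta$, and $R_Th_T\to u$. ∎

### B On the limit law of the CLSE

Let $x$ and $v$ be as in Theorem 3.8, and put $H_t:=x^\top\mathcal V_t\Gamma_t^{-1}v$ for $t>0$. We show that $\mathbb P(H_1\ne0)>0$. By Remark 2.5,

$$
H_t\overset{\mathcal L}=t^{(k-r-1)/2}H_1,\qquad v^\top\Gamma_t^{-1}v\overset{\mathcal L}=t^{-1-r}\,v^\top\Gamma_1^{-1}v. \tag{B.1}
$$

Suppose that $H_1=0$ almost surely. Then the continuous semimartingale $H$ vanishes on $(0,\infty)$, and so does its quadratic variation. Thus, almost surely,

$$
\big\langle|x^\top\psi|^2(\zeta'^\top\Gamma_t^{-1}v)^2\big\rangle(t)=0\qquad\text{for almost all }t>0. \tag{B.2}
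$$

The fast factors of $\zeta'$ are $\mathcal F_{\lfloor s\rfloor}$-measurable and constant between integers. Moreover, $\mathbb E(\bar Y^i_s\mid\mathcal F_{\lfloor s\rfloor})\ge w(\{s\})$, where $w:=\min(1,\mu_1,\dots,\mu_p)$ is positive on $(0,1)$. Conditioning on $\mathcal F_{\lfloor s\rfloor}$ shows that the left-hand side of (B.2) is at least

$$
\big\langle(\zeta'^\top\Gamma_t^{-1}v)^2\big\rangle(t)\ \sum_{i=0}^p\mathcal Y^i_t\int_0^1w(u)\,|x^\top e^{(1-u)\beta'}\sigma'_i|^2du .
$$

The sum is positive for almost all $t$, because the columns of $\beta'^j\sigma'_i$ span $\mathbb R^d$. The first factor equals $-\frac d{dt}\,v^\top\Gamma_t^{-1}v$. Hence $v^\top\Gamma_t^{-1}v$ is positive and does not depend on $t$. This contradicts (B.1), by which it tends to zero in probability as $t\to\infty$. ∎
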